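\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ch}{\mathrm{ch}}

\title{Short Proofs for Collective Tree Exploration with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team of $k$ robots explores an unknown tree and receives an estimate of the size of each subtree whose root it discovers. Cosson, Huang, Mitzenmacher and Vakilian proved that additive error $E$ allows exploration in $O(\OPT+E)$ rounds, that no deterministic algorithm can replace $E$ by $o(E)$, and that multiplicative distortion $\mu$ allows a competitive ratio of $\widetilde O(\min\{\sqrt\mu\log k,\ \mu\log\log k+\mu^{1.5}\})$. We give short, self-contained proofs of all three statements. For multiplicative distortion, one three-step algorithm replaces their two algorithms and the prediction-free algorithm that both call. Its ratio is $\widetilde O(\sqrt\mu)$. This does not depend on $k$, which answers one of their questions.
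\end{abstract}

\section{Introduction}

A team searching an unfamiliar place must divide up the work before it knows where the work is. \emph{Collective tree exploration} \cite{FGKP06} isolates this difficulty. There are $k$ robots at the root of an unknown tree with $n$ vertices and depth $D$, and they must visit every vertex. In one round each robot crosses at most one edge. The children of a vertex become known when it is first visited, and all knowledge is shared at once.

With a map, the best possible number of rounds is $\OPT=\Theta(n/k+D)$ \cite{FGKP06}. An algorithm is \emph{$c$-competitive} if it needs at most $c\cdot\OPT$ rounds without one. No deterministic algorithm has a ratio bounded independently of $k$ \cite{DLS07}. Cosson, Huang, Mitzenmacher and Vakilian \cite{CHMV26} asked what changes when the team has rough information about the amount of work in each branch.

\paragraph{Subtree-size predictions and error measures.}
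Write $T_u$ for the subtree rooted at $u$ and $n_u$ for its number of vertices. In the model of \cite{CHMV26}, each vertex $u$ comes with a prediction $\hat n_u\ge0$, which the team sees as soon as it knows that $u$ exists. The \emph{maximum additive error} and the \emph{multiplicative distortion} are
\[
E=\max_u|\hat n_u-n_u|,
\qquad
\mu=\Big(\max_u\frac{\hat n_u}{n_u}\Big)\Big(\max_u\frac{n_u}{\hat n_u}\Big).
\]
The algorithm is told none of $n$, $D$, $E$ and $\mu$.

\subsection{Our Results and Techniques}

We reprove both main theorems of \cite{CHMV26}. The only general tool is Graham's bound for greedy scheduling, whose short proof is included. The first theorem concerns additive error.

\begin{theorem}[Maximum Additive Error; {\cite[Theorem 1.1]{CHMV26}}]\label{thm:add}
Some deterministic algorithm explores every tree in $O(\OPT+E)$ rounds. No deterministic algorithm guarantees $C\cdot\OPT+o(E)$ rounds for all $k$ with an absolute constant $C$.
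\end{theorem}

We keep the \emph{seed-and-sweep} plan of \cite{CHMV26}: spread the robots over the tree, then let them clear small subtrees on their way back to the root. The original proof spreads them in proportion to the predictions, using a biased rounding rule. We give each child a quota that depends on its own prediction alone, and the analysis becomes one inequality. For the lower bound, a direct adversary replaces the reduction to \cite{DLS07}.

The second theorem concerns multiplicative error, where the simplification is larger and the bound improves.

\begin{theorem}[Multiplicative Distortion]\label{thm:mult}
Some deterministic algorithm has competitive ratio $O(\sqrt\mu\,\log^4(2\mu))$.
\end{theorem}

Theorem 1.2 of \cite{CHMV26} gives the ratio $\widetilde O(\min\{\mu\log\log k+\mu^{1.5},\ \sqrt\mu\log k\})$, where $\widetilde O$ hides powers of $\log(1+\mu)$. For $k\ge2$ both terms in the minimum are $\Omega(\sqrt\mu)$, so Theorem~\ref{thm:mult} implies that result. It also gives a ratio depending on $\mu$ alone, as requested in the first open question of \cite{CHMV26}.

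The original proof uses a separate algorithm for each term of the minimum. Together they involve teams of doubling size, a power-law scattering procedure, two cleanup procedures, and the $2n/k+O(kD)$ exploration algorithm of \cite{CM24} as a black box. Ours has three steps. First, a stream of robots from the root visits every vertex whose subtree is larger than about $\mu^2\OPT$. Second, single robots explore shallow blocks, scheduled greedily, until the unvisited subtrees have size about $\sqrt\mu\,\OPT$. Third, the sweep from the additive case finishes the tree.

\subsection{Related Work}

Without predictions, Fraigniaud et al.\ \cite{FGKP06} obtained the ratio $O(k/\log k)$. Cosson and Massouli\'e reduced it to $O(\sqrt k)$ \cite{CM24} and then to $O(\log^2k)$ \cite{CM26}. The deterministic lower bound $\Omega(\log k/\log\log k)$ is due to Dynia, {\L}opusza\'nski and Schindelhauer \cite{DLS07}, and Disser et al.\ \cite{DMN20} extended it to larger teams. The adversary in Lemma~\ref{lem:lower} is a simplified version of their constructions. For algorithms with predictions in general, see \cite{MV21}.

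The closest work is \cite{CHMV26}, and we reuse several of its ideas. Lemma~\ref{lem:sweep} is its sweep lemma, adapted so that seeds may outnumber robots. Halving a threshold on the predictions, and the fact that each new component then has $O(\mu)$ leaves, also come from there. So does the guessing scheme in Section~\ref{sec:unknown}. Cutting a tree into slices of bounded depth is an older device; see, for example, \cite{OS14}.

Our first step builds on Dereniowski et al.\ \cite{DDK15}, who explore in $O(D)$ rounds with $Dn^{1+\varepsilon}$ robots. They release a wave of robots in every round, route it by the information found so far, and bound the losses by a product that telescopes over the waves. We use the same telescoping. In our setting a wave may contain much less than one robot, so we let the waves be fractional and make them wait at a vertex until a whole robot has accumulated. The new point is that the cost of this waiting also telescopes.

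\section{Preliminaries}

Let $r$ be the root, let $\ch(u)$ be the set of children of $u$, and assume $n\ge2$. The \emph{frontier} consists of the unvisited vertices whose parent is visited. The team knows the predictions of all visited and frontier vertices. We do not need the predictions to be integral or monotone.

Each algorithm is first described for a known number
\begin{equation}\label{eq:X}
X\ge\max\{n/k,\ D\}\ge1 .
\end{equation}
Each step starts with all robots at the root. Bringing them back between steps takes at most $X$ rounds, which we absorb in the bounds. Unknown parameters are then guessed by \emph{trials}. A trial is a fresh run with guessed parameters and a time limit. If time runs out or an instruction cannot be carried out, the robots retrace their steps, which at most doubles the cost.

A \emph{job} is a walk by one robot from the root back to the root. Some jobs are available initially, and each of the others is released when one particular job ends. A \emph{chain} is a sequence of jobs, each releasing the next. In a \emph{greedy} schedule, no robot is idle while an available job is waiting.

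\begin{lemma}[Greedy scheduling \cite{Gra66}]\label{lem:greedy}
If the jobs have total length at most $W$ and every chain has total length at most $P$, then a greedy schedule ends within $W/k+P$ rounds.
\end{lemma}

\begin{proof}
All robots are busy in at most $W/k$ rounds. Consider the chain from an initial job to the job that ends last. In every round, one of its jobs is available and unfinished, and this job is running if some robot is idle. Hence at most $P$ rounds have an idle robot.
\end{proof}

The proof uses only the lengths that actually occur, so these may depend on the execution.

\section{The Maximum Additive Error}

We begin with the sweep, which is the last step for both error measures. Let $S$ be a subtree of visited vertices that contains $r$. If $u\in S$ has a child $v\notin S$, we say that $T_v$ \emph{hangs} from $u$.

\begin{lemma}[Sweep]\label{lem:sweep}
Suppose the team knows $S$, a number $Y>0$, and a list of $m$ vertices of $S$, called seeds, with repetitions allowed. Suppose every hanging subtree has at most $Y$ vertices, and $T_u$ contains at least $n_u/Y$ seeds for every $u\in S$. Then the exploration can be finished in $O(n/k+(1+m/k)D+Y)$ rounds.
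\end{lemma}

\begin{proof}
Each seed defines a job: walk to the seed and climb back to the root. At each vertex of the climb, the job claims unclaimed hanging subtrees one at a time and traverses them depth-first, for as long as it has covered fewer than $Y$ vertices of such subtrees in total. Simultaneous claims are resolved in any order. One job takes at most $2D+4Y$ rounds and all jobs together take at most $2mD+2n$, so Lemma~\ref{lem:greedy} gives the time bound.

Suppose a subtree hanging from $u$ is never claimed. Then every job seeded in $T_u$ has covered at least $Y$ vertices of $T_u\setminus S$ by the time it is done at $u$. Different jobs cover different vertices, so $|T_u\setminus S|\ge n_u$. This is impossible, since $u\in S$.
\end{proof}

To place the seeds, suppose that $X$ satisfies \eqref{eq:X} and $X\ge E$. Define the \emph{quota} of $v$ as $q_v=\lfloor\hat n_v/X\rfloor-4$, so that
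\begin{equation}\label{eq:quota}
n_v/X-6<q_v\le n_v/X-3 .
\end{equation}
Call $v$ \emph{large} if $q_v\ge1$. The team descends from the root by the following rule.
\begin{quote}
If the current vertex has exactly one large child, all its robots move to that child. Otherwise, each large child $v$ receives $q_v$ robots and the remaining robots stop.
\end{quote}
The descent takes at most $D$ rounds. Let $k_u$ be the number of robots that stop in $T_u$.

\begin{lemma}[Quotas disperse the robots]\label{lem:quota}
The rule can always be carried out, and $k_u\ge n_u/X-6$ for every $u$.
\end{lemma}

\begin{proof}
The inequality holds at the root by \eqref{eq:X}. Assume it at $u$. A child $v$ that is not large has $n_v/X-6<q_v\le0$, so it needs no robots. A unique large child $v$ receives $k_u\ge n_v/X-6$ robots. If there are two or more large children, then by \eqref{eq:quota} their quotas sum to at most $n_u/X-6\le k_u$, so each receives its quota $q_v>n_v/X-6$.
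\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:add}]
Take the $k$ stopping positions as seeds and let $S=\{u:k_u\ge1\}$. By Lemma~\ref{lem:quota}, hanging subtrees have at most $6X$ vertices, and $n_u\le(k_u+6)X\le7k_uX$ for $u\in S$. Lemma~\ref{lem:sweep} with $Y=7X$ finishes the exploration. The whole run takes at most $C_0X$ rounds for an absolute constant $C_0$.

Now run trials with $X=1,2,4,\dots$ and time limit $C_0X$. The first trial with $X\ge\max\{n/k,D,E\}$ succeeds, and the total time is $O(\OPT+E)$.
\end{proof}

For the lower bound we use predictions that carry no information.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $L\ge s\ge2$ be integers and let $k=s^s$. For every deterministic algorithm, there is a tree with $kL<n\le4kL$ and $D\le2L$ that takes more than $sL$ rounds to explore when all predictions equal $1$.
\end{lemma}

\begin{proof}
Start with $k$ paths of length $L$ from the root, called legs. Initially all legs are \emph{live}. The adversary plays $s$ stages of $L$ rounds each. Between stages, each live leg has an unvisited \emph{tip}, at depth at least $L$, whose children are still undecided. The first tips are the ends of the paths.

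At the start of a stage, keep alive the fraction $1/s$ of the live legs that contain the fewest robots, and make the other tips leaves. The surviving legs contain at most $k/s$ robots in total. If a surviving leg contains $x$ robots, give its tip $xL+1$ children. These lie at depth greater than $L$, so only those $x$ robots can reach them during the stage. One child is therefore still unvisited when the stage ends. It becomes the new tip, and the other children are leaves.

After $sL$ rounds one leg is live and its tip is unvisited. Make that tip a leaf. The depth is $L+s$. Each stage adds at most $kL/s+k/s$ vertices, so $n\le1+3kL$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:add}]
These trees have $\OPT\le cL$ for an absolute constant $c$, and $E=n-1$ lies between $kL$ and $4kL$. Given $C$, fix $s>cC$, which fixes $k$, and let $L\to\infty$. A guarantee of $C\cdot\OPT+o(E)$ would give $sL<cCL+o(L)$, which is false.
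\end{proof}

\section{Multiplicative Distortion}

We now prove Theorem~\ref{thm:mult}. Until Section~\ref{sec:unknown}, the team knows a number $X$ satisfying \eqref{eq:X} and a number $\lambda\ge2$, and the predictions have been rescaled to values $w_u$ with
\begin{equation}\label{eq:w}
w_u\le n_u\le\lambda w_u\qquad\text{for all }u .
\end{equation}
Table~\ref{tab:steps} lists the three steps.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Step & Largest unvisited subtree afterwards & Rounds\\
\midrule
Waves (Section~\ref{sec:waves}) & at most $2\lambda^2X$ & $O(X\log\lambda)$\\
Halving (Section~\ref{sec:halving}) & at most $\sqrt\lambda\,X$ & $O(\sqrt\lambda\,X\log\lambda)$\\
Sweep (Section~\ref{sec:known}) & none & $O(\sqrt\lambda\,X)$\\
\bottomrule
\end{tabular}
\caption{The algorithm for known distortion.}
\label{tab:steps}
\end{table}

\subsection{Pipelined waves}\label{sec:waves}

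\paragraph{Overview.}
If the whole team descends at once and splits in proportion to the predictions, the errors multiply along a path. We instead release the team gradually, and route it by size estimates that improve as the tree is revealed. A wave falls short of its share only when an estimate rises just as the wave arrives. Each estimate can rise by a total factor of at most $\lambda$, so among $O(X\log\lambda)$ waves the average loss is a constant factor.

\paragraph{The fluid.}
Let $N=\lceil2X(2+\ln\lambda)\rceil$. At each time $i=0,\dots,N-1$, place $k/N$ units of fluid at the root, and call this \emph{wave $i$}. Let $f_u(t)$ be the amount of fluid in $T_u$ at time $t$. Say that $u$ is \emph{open} at time $t$ if $f_u(t)\ge1$, and define
\[
M_u(t)=
\begin{cases}
\max\big\{w_u,\ \sum_{c\in\ch(u)}M_c(t)\big\}&\text{if $u$ is open at time $t$},\\
w_u&\text{otherwise}.
\end{cases}
\]
Between times $t$ and $t+1$, the fluid at each open non-leaf vertex is divided among its children $c$ in proportion to $M_c(t)$. All other fluid stays where it is. Fluid only moves down, so open vertices stay open. Induction from the leaves gives
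\begin{equation}\label{eq:M}
n_u/\lambda\le M_u(t)\le M_u(t+1)\le n_u .
\end{equation}

\paragraph{The robots.}
At time $t$ we keep exactly $\lfloor f_u(t)\rfloor$ robots in $T_u$ for every $u\ne r$. The others wait at the root. Fluid crosses at most one edge per round, so $\sum_{c\in\ch(u)}f_c(t+1)\le f_u(t)$, and hence
\[
\sum_{c\in\ch(u)}\lfloor f_c(t+1)\rfloor\le\lfloor f_u(t)\rfloor .
\]
Thus the robots standing at $u$ suffice to supply its children in each round. In particular, every open vertex is visited. The fluid depends only on the predictions at open vertices and their children, so the team can compute it online.

\begin{lemma}[Waves]\label{lem:waves}
By time $N+X=O(X\log\lambda)$, every vertex $v$ with $n_v>2\lambda^2X$ is visited.
\end{lemma}

\begin{proof}
Suppose $v$ is not open at time $N+D$. Let $r=v_0,\dots,v_d=v$ be the path to $v$, and write $s_j=n_{v_j}$ and $M_j=M_{v_j}$. Say that wave $i$ \emph{stalls at $v_j$} if $j$ is the least index such that $v_j$ is not open at time $i+j$. Every wave stalls somewhere, because $v_d$ is not open at time $i+d$. If wave $i$ stalls at $v_j$, then some amount $a_i$ of it travels to $v_j$ without waiting and arrives at time $i+j$.

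For each $j$, ignore the earliest wave that stalls at $v_j$, and let $I_j$ be the set of the other waves that stall there. At most $d+1\le2X$ waves are ignored. We bound
\[
A=\sum_{j=0}^d\frac1{s_j}\sum_{i\in I_j}a_i
\]
from both sides.

\emph{Lower bound.} Put $\ell_i=\sum_{h=1}^d\ln\frac{M_h(i+h)}{M_h(i+h-1)}\ge0$. For each fixed $h$ the terms telescope over $i$, so \eqref{eq:M} gives $\sum_i\ell_i\le X\ln\lambda$. An open vertex $u$ passes at least the fraction $M_c(t)/M_u(t)$ of its fluid to its child $c$. So for $i\in I_j$,
\[
a_i\ge\frac kN\prod_{h=1}^{j}\frac{M_h(i+h-1)}{M_{h-1}(i+h-1)}
=\frac kN\cdot\frac{M_j(i+j)}{M_0(i)}\prod_{h=1}^{j}\frac{M_h(i+h-1)}{M_h(i+h)}
\ge\frac{s_j}{N\lambda X}\,e^{-\ell_i},
\]
where the last step uses \eqref{eq:M} and $n\le kX$. Since $e^{-\ell}\ge1-\ell$,
\[
A\ge\frac{N-2X-X\ln\lambda}{N\lambda X}\ge\frac1{2\lambda X}.
\]

\emph{Upper bound.} We claim that, with $s_{-1}=\infty$,
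\begin{equation}\label{eq:stall}
\sum_{i\in I_j}a_i\le\lambda\Big(1-\frac{s_j}{s_{j-1}}\Big).
\end{equation}
Assume $I_j\ne\emptyset$. When the last wave of $I_j$ has arrived, $v_j$ is still not open, so it has received less than one unit in total. This proves the claim for $j=0$.

For $j\ge1$, let $t$ be the time at which $v_{j-1}$ opens. At that time it holds at least one unit, and none of its children is open. Put $b=s_{j-1}-s_j$. We have $w_{v_j}\ge s_j/\lambda$, and the values $w_c$ of the siblings of $v_j$ sum to at most $b$. So $v_j$ receives at least $s_j/(s_j+\lambda b)$ units at time $t+1$. The ignored wave arrives at time $t+1$ or later, and the waves of $I_j$ arrive strictly after it. They therefore bring less than
\[
1-\frac{s_j}{s_j+\lambda b}=\frac{\lambda b}{s_j+\lambda b}\le\frac{\lambda b}{s_{j-1}},
\]
which proves \eqref{eq:stall}. Dividing by $s_j$ and summing gives $A\le\lambda\sum_{j=0}^d(1/s_j-1/s_{j-1})=\lambda/n_v$.

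The two bounds on $A$ give $n_v\le2\lambda^2X$.
\end{proof}

\subsection{Halving the threshold}\label{sec:halving}

\paragraph{Overview.}
Halving the largest prediction on the frontier means exploring components with $O(\lambda)$ leaves each. A single robot could need $\lambda X$ rounds for one component. We cut the components into blocks of depth
\[
\tau=X/\sqrt\lambda
\]
and make each block a job. A chain of jobs then pays $O(X)$ for each of its $O(\sqrt\lambda)$ blocks, and $O(\tau)$ for each of its $O(\lambda)$ leaves.

\begin{lemma}[Halving]\label{lem:halving}
Let $\theta\ge\tau$, and suppose every frontier vertex $x$ has $w_x<2\theta$. In $O(\sqrt\lambda\,X)$ rounds the team can ensure that every frontier vertex $x$ has $w_x<\theta$.
\end{lemma}

\begin{proof}
Call $u$ \emph{heavy} if $w_u\ge\theta$. The \emph{block} of a heavy vertex $u$ consists of the vertices reachable from $u$ by downward paths that have at most $\tau$ edges and only heavy vertices. The job of $u$ is to walk to $u$, traverse its block depth-first, and return. The initial jobs are those of the heavy frontier vertices. When a job ends, it releases the jobs of all heavy vertices outside its block whose parent is in the block. Such a vertex lies exactly $\lfloor\tau\rfloor+1$ levels below $u$, and its parent is a leaf of the block. Once all jobs have ended, no frontier vertex is heavy. It remains to bound $W$ and $P$ in Lemma~\ref{lem:greedy}.

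\emph{Total length.} Assign to the job of $u$ all vertices of $T_u$ within distance $\tau$ of $u$. There are at least $\tau$ of them, since $n_u\ge\theta\ge\tau$ and $T_u$ is connected. If one job vertex is a proper ancestor of another, their depths differ by a positive multiple of $\lfloor\tau\rfloor+1$, so the assigned sets are disjoint. Hence the blocks are disjoint, and there are at most $n/\tau\le\sqrt\lambda\,k$ jobs. This gives $W\le2D\sqrt\lambda\,k+2n=O(\sqrt\lambda\,kX)$.

\emph{Chain length.} Consider a chain of $m$ jobs starting at an initial frontier vertex $x$. Then $m\le1+D/\tau\le1+\sqrt\lambda$. If the $i$th block has $b_i$ leaves, it has at most $b_i\tau$ edges. The blocks of the chain together form a subtree of $T_x$ with $\sum_ib_i-(m-1)$ leaves. These leaves root disjoint subtrees of $T_x$, each with at least $\theta$ vertices, while $n_x<2\lambda\theta$. Hence $\sum_ib_i\le m+2\lambda$, and the chain has length at most
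\[
2Dm+2\tau(m+2\lambda)=O(\sqrt\lambda\,X).\qedhere
\]
\end{proof}

\subsection{The algorithm for known distortion}\label{sec:known}

\begin{theorem}\label{thm:known}
Under \eqref{eq:X} and \eqref{eq:w}, a deterministic algorithm explores the tree in at most $C_1\sqrt\lambda\,X\log_2\lambda$ rounds, where $C_1$ is an absolute constant.
\end{theorem}

\begin{proof}
After Lemma~\ref{lem:waves}, every frontier vertex has $w_x\le2\lambda^2X=2\lambda^{5/2}\tau$. Let $J=O(\log\lambda)$ be the least integer with $2^J>2\lambda^{5/2}$. Apply Lemma~\ref{lem:halving} with $\theta=2^{J-1}\tau,\dots,2\tau,\tau$. Now every frontier vertex has $w_x<\tau$.

If $w_r<\tau$, then $n<\lambda\tau=\sqrt\lambda\,X$, and one depth-first search finishes the tree. Otherwise, let $S$ be the largest subtree containing $r$ in which every vertex has $w_u\ge\tau$. It contains no frontier vertex, so all of it is visited. Its hanging subtrees have fewer than $\lambda\tau$ vertices each.

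Choose seeds in $S$ from the bottom up. At each $u$, add the fewest seeds needed for $T_u$ to contain at least $\lfloor w_u/\tau\rfloor$ of them. The resulting count is either $\lfloor w_u/\tau\rfloor$ or the sum of the children's counts, so by induction it is at most $n_u/\tau$. In particular, there are at most $n/\tau\le\sqrt\lambda\,k$ seeds in all. The count is also at least $w_u/(2\tau)\ge n_u/(2\lambda\tau)$. Lemma~\ref{lem:sweep} with $Y=2\lambda\tau$ now finishes the tree in $O(\sqrt\lambda\,X)$ rounds.
\end{proof}

\subsection{Unknown prediction quality}\label{sec:unknown}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We may assume that $\mu$ is finite and the predictions are positive. Send one robot to any leaf $z$ and back, and divide all predictions by $\hat n_z$. This does not change $\mu$. Since the prediction at $z$ is now exact, both factors in the definition of $\mu$ lie in $[1,\mu]$. Let
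\[
i^*=\lceil\log_2(2\mu)\rceil,\qquad j^*=\Big\lceil\log_2\max_u\frac{\hat n_u}{n_u}\Big\rceil .
\]
Then $0\le j^*\le i^*$, and \eqref{eq:w} holds with $w_u=\hat n_u/2^{j^*}$ and $\lambda=2^{i^*}$.

Proceed in stages $t=0,1,2,\dots$. In stage $t$, consider each pair of integers $i\ge1$ and $0\le j\le i$ for which $X=2^t/(2^{i/2}i^4)$ is at least $1$. Run a trial of Theorem~\ref{thm:known} with this $X$, with $\lambda=2^i$ and $w_u=\hat n_u/2^j$, and with time limit $C_1\sqrt\lambda\,X\log_2\lambda=C_12^t/i^3$.

Stage $t$ takes $O(2^t)$ rounds, because $\sum_i(i+1)/i^3$ converges. The trial $(i^*,j^*)$ succeeds as soon as $2^t\ge2^{i^*/2}(i^*)^4\max\{n/k,D\}$. The total time is therefore $O(\sqrt\mu\,\log^4(2\mu)\cdot\OPT)$.
\end{proof}

\section{Conclusion and Discussion}

Both guarantees come from the same sweep. Under additive error, one descent prepares it. Under multiplicative error, it is prepared by a stream of waves and $O(\log(2\mu))$ halvings. We close with two remarks.

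\begin{enumerate}
\item Some dependence on $\mu$ is necessary. With $L=s$, the trees of Lemma~\ref{lem:lower} have $\mu=n\le4s^{s+1}$ and force a ratio of $\Omega(s)$. So a nondecreasing deterministic ratio $f(\mu)$ must be $\Omega(\log\mu/\log\log\mu)$.

\item We do not claim that $\sqrt\mu$ is optimal. The waves cost only a logarithmic factor, and the square root arises afterwards, in subtrees of size $O(\mu^2\OPT)$. That is the natural place to use a stronger prediction-free algorithm such as \cite{CM26}, at the price of a proof that is no longer self-contained.
\end{enumerate}

\begin{thebibliography}{CHMV26}

\bibitem[CHMV26]{CHMV26}
R.~Cosson, Y.~Huang, M.~Mitzenmacher, and A.~Vakilian.
Collective tree exploration with predictions.
arXiv:2611.17482, 2026.

\bibitem[CM24]{CM24}
R.~Cosson and L.~Massouli\'e.
Collective tree exploration via potential function method.
In \emph{ITCS 2024}, LIPIcs 287, 35:1--35:22, 2024.

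\bibitem[CM26]{CM26}
R.~Cosson and L.~Massouli\'e.
Polylogarithmic collective tree exploration.
arXiv:2609.26789, 2026.

\bibitem[DDK+15]{DDK15}
D.~Dereniowski, Y.~Disser, A.~Kosowski, D.~Paj\k{a}k, and P.~Uzna\'nski.
Fast collaborative graph exploration.
\emph{Information and Computation}, 243:37--49, 2015.

\bibitem[D{\L}S07]{DLS07}
M.~Dynia, J.~{\L}opusza\'nski, and C.~Schindelhauer.
Why robots need maps.
In \emph{SIROCCO 2007}, LNCS 4474, 41--50, 2007.

\bibitem[DMN+20]{DMN20}
Y.~Disser, F.~Mousset, A.~Noever, N.~\v{S}kori\'c, and A.~Steger.
A general lower bound for collaborative tree exploration.
\emph{Theoretical Computer Science}, 811:70--78, 2020.

\bibitem[FGKP06]{FGKP06}
P.~Fraigniaud, L.~G\k{a}sieniec, D.~R.~Kowalski, and A.~Pelc.
Collective tree exploration.
\emph{Networks}, 48(3):166--177, 2006.

\bibitem[Gra66]{Gra66}
R.~L.~Graham.
Bounds for certain multiprocessing anomalies.
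\emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem[MV21]{MV21}
M.~Mitzenmacher and S.~Vassilvitskii.
Algorithms with predictions.
In \emph{Beyond the Worst-Case Analysis of Algorithms}, 646--662. Cambridge University Press, 2021.

\bibitem[OS14]{OS14}
C.~Ortolf and C.~Schindelhauer.
A recursive approach to multi-robot exploration of trees.
In \emph{SIROCCO 2014}, LNCS 8576, 343--354, 2014.

\end{thebibliography}

\end{document}
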